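# Deciding $k$-Connectivity with One-Round Distributed Sketches

Claude

*Autonomous unpublished manuscript*

## Abstract

In the distributed sketching model, each vertex of an $n$-vertex graph sees its own neighborhood and sends one message to a referee. We study how long these messages must be for the referee to decide, with public randomness and constant error, whether the graph is $k$-connected. We determine the answer up to constant factors for both edge and vertex connectivity, for all $\log^4 n\le k\le n/32$.

For edge connectivity, the answer is $\Theta(k\log(n/k))$ bits. Robinson and Tan (FOCS 2025) proved a lower bound of $\Omega(k)$ for deterministic protocols and $k=O(\sqrt n)$, leaving the randomized case open. For vertex connectivity, the answer is $\Theta(k)$ bits, so this problem is the easier of the two. Both lower bounds adapt the mix-and-match reconstruction attack that Eden, Liu, Raskhodnikova and Smith developed for local differential privacy. The matching protocols use an outer-product fingerprint of graph cuts and a bound on the number of near-minimum vertex separators.

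## 1 Introduction

Edge and vertex connectivity measure how many links or nodes must fail before a network falls apart. They have been central examples in graph sketching since Ahn, Guha and McGregor [AGM12] showed that connectivity can be decided from a summary of $O(\log^3 n)$ bits per vertex.

These summaries are studied in the *distributed sketching model* [BMN+11, AGM12], also known as the one-round broadcast congested clique. Each vertex knows its neighbors, and all vertices simultaneously send a message to a referee. Every edge is known to two parties. Protocols exploit this overlap by making the contributions of two endpoints cancel. The overlap also obstructs the usual reductions from communication complexity, which give each edge to one player.

Both $k$-edge connectivity [AGM12] and $k$-vertex connectivity [AS23] can be decided with $k\cdot\mathrm{polylog}\,n$ bits per vertex. Whether the factor $k$ is needed has remained open. Yu [Yu21] proved a tight bound of $\Omega(\log^3 n)$ for $k=1$. Robinson and Tan [RT25] proved that *deterministic* protocols for $k$-edge connectivity need $\Omega(k)$ bits, for superconstant $k=O(\sqrt n)$. However, the protocols above are randomized. To our knowledge, no superpolylogarithmic lower bound was known for either problem against public-coin protocols with constant error.

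In this work, we prove that the factor $k$ is necessary for both problems, and we determine the accompanying logarithmic factors.

### 1.1 Results

Table 1 compares our bounds with earlier ones.

| Problem | Bound | Previous results | Our results |
|---|---|---|---|
| $k$-edge connectivity | Lower | $\Omega(k)$, deterministic, $k=O(\sqrt n)$ [RT25] | $\Omega(k\log\frac nk)$ |
| | Upper | $O(k\log^2n+\log^3n\log k)$ [SY25] | $O(k\log\frac{en}k+\log^3n)$ |
| $k$-vertex connectivity | Lower | $\Omega(\log^3n)$, from [Yu21] | $\Omega(k)$ |
| | Upper | $k\cdot\mathrm{polylog}\,n$ [AS23] | $O(k+\log^4n)$ |

*Table 1: Bits per vertex. Unless marked otherwise, bounds are for public-coin protocols. The bound of [Yu21] extends to $k$-vertex connectivity by adding $k-1$ universal vertices.*

#### 1.1.1 Lower Bounds

Our main result holds for arbitrary message functions and a computationally unbounded referee.

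**Theorem 1.1 (Lower Bounds).** Consider one-round public-coin protocols with error at most $1/3$.

1. For $3\le k\le n/32$, deciding $k$-edge connectivity requires messages of $\Omega(k\log(n/k))$ bits.
2. For $1\le k\le n/4$, deciding $k$-vertex connectivity requires messages of $\Omega(k)$ bits.

In particular, computing the exact minimum cut value requires $\Omega(n)$ bits. Sending entire neighborhoods is therefore optimal for that problem, up to a constant factor.

The proof also shows that randomized one-pass streaming algorithms for $k$-edge connectivity need $\Omega(nk\log(n/k))$ bits in the same range of $k$, even without deletions. Sun and Woodruff [SW15] obtained such a logarithmic factor for deterministic algorithms.

#### 1.1.2 A Matching Protocol for Edge Connectivity

**Theorem 1.2 (Edge Connectivity).** For all $1\le k<n$, there is a one-round public-coin protocol that decides $k$-edge connectivity with error $O(1/n)$ and messages of $O(k\log(en/k)+\log^3n)$ bits.

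This matches Theorem 1.1 when $k\ge\log^2n$. A bound of $O(k\log n)+\mathrm{polylog}\,n$ can also be obtained by combining a cut sparsifier with standard sparse recovery. Our protocol gives the sharp logarithm, and its ingredients extend to vertex cuts.

#### 1.1.3 A Matching Protocol for Vertex Connectivity

**Theorem 1.3 (Vertex Connectivity).** For all $1\le k<n$, there is a one-round public-coin protocol that decides $k$-vertex connectivity with error $O(1/n)$ and messages of $O(k+\log^4n)$ bits.

This matches Theorem 1.1 when $k\ge\log^4n$. For $\log^4n\le k\le n^{0.99}$, vertex connectivity is thus cheaper than edge connectivity by a factor of $\Theta(\log n)$. In this range, the messages are too short to name even $k$ neighbors.

In both protocols, the referee enumerates all sets of fewer than $k$ vertices, so its running time is exponential in $k$. We do not know how to achieve these message lengths with an efficient referee. Polylogarithmic gaps also remain for $k$ below the stated thresholds.

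### 1.2 Technical Overview

Eden, Liu, Raskhodnikova and Smith [ELRS23] faced the problem of shared edges when proving a lower bound for locally private triangle counting. They embed a secret graph into many query graphs so that each vertex of the secret graph has only two possible neighborhoods. They run its randomizer on both. Mixing and matching the stored outputs then simulates the algorithm on every query graph, and the answers reveal most of the secret.

We use this strategy with message length in place of privacy loss. Let the secret graph be $d$-regular. Attach two of its vertices, $u$ and $w$, to one large clique, and attach all its other vertices to a second clique. The cut between the two sides has $2d-2$ edges if $uw$ is a secret edge, and $2d$ edges otherwise. Vertex $u$ sees that it was selected, but it does not see which other vertex was selected. Two messages per vertex therefore answer all adjacency queries, which leads to a bound of $\Omega(k)$. To gain the logarithm, we test $\Theta(n/k)$ pairs in a single query. The pairing is encoded among helper vertices, so each secret vertex still has two views.

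Our protocols guess a separator $Z$, compute the components of $G-Z$, and verify the resulting cut. Verification uses a sum of outer products in which edges inside one side cancel and edges touching $Z$ can be projected away. A union bound over all guesses costs $k\log(n/k)$ bits. For vertex connectivity, we avoid this cost with two observations. Guesses that are far from being separators pass verification with very small probability. Guesses that are close to being separators are few.

### 1.3 Additional Related Work

Becker et al. [BMN+11] used reconstruction from a few messages per vertex to prove deterministic lower bounds for subgraph detection and diameter. Our cut gadgets build on those used in streaming by Zelke [Zel11] and by Sun and Woodruff [SW15]. Streaming reductions need not limit the number of views of a vertex, and this is the additional constraint we must meet.

Nelson and Yu [NY19] and Robinson [Rob23] proved sketching lower bounds for *outputting* a spanning forest and a $k$-edge-connected spanning subgraph, respectively. These do not imply bounds for the decision problems. Recent papers study connectivity with tiny error [RT26] and with deterministic sketches [HL26].

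Our component search follows the Borůvka simulation of [AGM12]. It combines sampling with algebraic decoding, as do Holm et al. [HKT+19], and it avoids a separator by sampling vertices, as in [GMT15, AS23]. Two-sided matrix sketches appear in [DSBN15]. Kanevsky [Kan90] bounded the number of minimum vertex separators. Our count of near-minimum separators combines the vertex sampling theorem of Censor-Hillel et al. [CGG+17] with the minimum fragment argument of Park and Pham [PP24].

### 1.4 Organization

Section 2 defines the model. Section 3 proves Theorem 1.1. Sections 4 and 5 prove Theorems 1.2 and 1.3. Appendix A states the external results we use.

## 2 Background on Distributed Sketching

Graphs are simple and undirected, logarithms are base 2, and $n$ is sufficiently large. We write $N(v)$ for the neighborhood of $v$ and $N[v]=N(v)\cup\{v\}$. For a set $L$, let $N[L]=\bigcup_{v\in L}N[v]$ and $N(L)=N[L]\setminus L$.

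**Definition 2.1 (Connectivity).** A graph $G=(V,E)$ is *$k$-edge-connected* if at least $k$ edges leave every nonempty proper subset of $V$. A *separator* is a set $Z\subseteq V$ such that $G-Z$ has at least two components. The graph is *$k$-vertex-connected* if it has more than $k$ vertices and no separator of size less than $k$.

**Definition 2.2 (Sketching Protocol).** In a *$b$-bit protocol* on $V=[n]$, each vertex $v$ sends $b$ bits computed from $v$, $N(v)$ and a public random string. The referee computes an answer from the messages and the random string. The *error* is the maximum, over input graphs, of the probability of a wrong answer.

## 3 The Lower Bounds

In this section, we prove Theorem 1.1. Section 3.1 turns a sketching protocol into a short summary that answers queries about a secret. Section 3.2 shows that a random query distinguishes distant secrets. Section 3.3 completes the attack for edge connectivity, and Section 3.4 treats vertex connectivity.

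### 3.1 Reduction from Agreement Queries to Edge Connectivity

We first isolate the mix-and-match step of [ELRS23].

**Definition 3.1 (Two-View Family).** Partition $V$ into $U$ and $W$, and fix two sets $W_u^0,W_u^1\subseteq W$ for each $u\in U$. A secret $x$ specifies a graph $G_x$ on $U$. A query $Q$ specifies a graph on $W$ and a bit $Q_u$ for each $u\in U$. The graph $G_{x,Q}$ consists of these two graphs and all edges from each $u\in U$ to $W_u^{Q_u}$.

**Lemma 3.2 (Mix and Match).** Suppose a $b$-bit protocol decides a graph property with error $\delta$. For every two-view family, there is a one-way public-coin protocol in which Alice, holding $x$, sends $2b|U|$ bits, and Bob, holding $Q$, decides the property of $G_{x,Q}$ with error at most $\delta$.

*Proof.* For each $u\in U$ and $\beta\in\{0,1\}$, Alice sends the message of $u$ on the neighborhood $N_{G_x}(u)\cup W_u^\beta$. Bob selects the message with $\beta=Q_u$. He computes the messages of $W$ himself, since their neighborhoods depend only on $Q$. For every random string, he now holds exactly the messages sent on $G_{x,Q}$, and he runs the referee. ∎

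**Definition 3.3 (Agreement Queries).** The secret is a $d\times d$ array of permutations $\pi_{a,a'}$ of $[g]$. An *agreement query* consists of a cell $(a,a')$ and a permutation $\sigma$ of $[g]$. It asks whether $\sigma(i)=\pi_{a,a'}(i)$ for some $i$.

**Lemma 3.4.** Let $3\le k\le n/32$, $d=\lceil k/2\rceil$ and $g=\lfloor n/(4k)\rfloor$. There is a two-view family on $n$ vertices, with $|U|=2dg$, in which $G_{x,Q}$ is $k$-edge-connected if and only if the answer to the agreement query $Q$ is no.

*Proof.* The set $U$ consists of vertices $u_{a,i}$ and $w_{a,i}$ for $a\in[d]$ and $i\in[g]$. The secret graph joins $u_{a,i}$ to $w_{a',\pi_{a,a'}(i)}$ for all $a,a',i$. It is $d$-regular.

The set $W$ consists of cliques $A_1,\dots,A_g,A'_1,\dots,A'_g$, each of size $k$, and a clique $H$ on the remaining vertices. Since $g\ge8$ and $k\ge3$,
$$|H|\ge4kg-(k+1)g-2kg\ge k+1.$$

On query $(a,a',\sigma)$, add the following edges:

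- For every $i$, join $u_{a,i}$ to all of $A_i$, and join $w_{a',i}$ to all of $A'_i$.
- Join every other vertex of $U$ to all of $H$.
- For every $i$, join all of $A_i$ to all of $A'_{\sigma(i)}$.

Each vertex of $U$ is joined either to $H$ or to one fixed clique, so this is a two-view family.

Let $P_i=A_i\cup A'_{\sigma(i)}\cup\{u_{a,i},w_{a',\sigma(i)}\}$ for $i\in[g]$, and let $P_0$ contain all other vertices. Each of these blocks consists of a clique of size at least $k+1$ together with vertices that have at least $k$ neighbors in that clique. Hence a cut with fewer than $k$ edges cannot split a block.

Each $P_i$ with $i\ge1$ has exactly $2(d-1)$ edges to $P_0$. If $\sigma(i)=\pi_{a,a'}(i)$, no other edge leaves $P_i$, and we get a cut of size $2d-2<k$.

Now suppose there is no agreement, and consider a cut that splits no block. If the side without $P_0$ is a single block, the cut has $2d\ge k$ edges. If that side has two or more blocks, the cut has at least $4(d-1)\ge2d\ge k$ edges, because $d\ge2$. ∎

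### 3.2 Anti-Concentration for Random Agreement Queries

Let $f_\pi(\sigma)$ be 1 if $\pi$ and $\sigma$ agree in some position, and 0 otherwise.

**Lemma 3.5.** Let $g\ge2$. If permutations $\pi,\pi'$ of $[g]$ differ in at least $g/2$ positions, then a uniformly random $\sigma$ satisfies $\Pr[f_\pi(\sigma)\ne f_{\pi'}(\sigma)]\ge1/72$.

*Proof.* By relabeling, assume that $\pi$ is the identity. Let $D$ be the event that $\sigma$ has no fixed point. Then $\Pr[D]=\sum_{j=0}^g(-1)^j/j!\ge1/3$. Let $Y$ count the positions where $\sigma$ and $\pi'$ agree.

The event $D$ is invariant under conjugation. Thus, given $D$, each $\sigma(i)$ is uniform on $[g]\setminus\{i\}$. It follows that
$$\mathbb E[Y\mid D]\ge\frac{g/2}{g-1}\ge\frac12.$$
Without conditioning, $\mathbb E[Y^2]=2$, so $\mathbb E[Y^2\mid D]\le6$. By Cauchy–Schwarz, $\Pr[Y>0\mid D]\ge(1/2)^2/6=1/24$. The two answers differ whenever $D$ holds and $Y>0$. ∎

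### 3.3 Reconstruction Attack Using Agreement Queries

**Lemma 3.6 (Reconstruction).** Let $d\ge2$ and $g\ge8$. Every one-way public-coin protocol that answers an agreement query with error at most $1/3$ sends $\Omega(d^2g\log g)$ bits.

*Proof.* Reduce the error to $1/600$ by a constant number of repetitions, and let $s$ be the resulting message length. Fix the coins so that the error is at most $1/600$ for a uniform secret and an independent uniform query.

Given Alice's message, the attacker computes Bob's answers to all queries. For each cell $(a,a')$, it outputs a permutation $\hat\pi_{a,a'}$ for which $f_{\hat\pi_{a,a'}}$ disagrees with the fewest of Bob's answers for that cell.

By Markov's inequality, for at least half of the secrets, Bob errs on at most a $1/300$ fraction of the queries. For such a secret, his error rate is below $1/144$ in at least half of the cells. In each of these cells, $f_{\hat\pi_{a,a'}}$ and $f_{\pi_{a,a'}}$ differ on less than a $1/72$ fraction of inputs, by the triangle inequality. By Lemma 3.5, the two permutations agree in more than $g/2$ positions.

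We now count the secrets that one message can serve. Put $j=\lfloor g/2\rfloor+1$. A uniform permutation agrees with a fixed one in at least $j$ positions with probability at most $\binom gj(g-j)!/g!=1/j!$. So the fraction of secrets that have this much agreement with a fixed array in at least half of the cells is at most $2^{d^2}(j!)^{-d^2/2}$. Therefore
$$2^s\cdot2^{d^2}(j!)^{-d^2/2}\ge\frac12.$$
Since $j!\ge120$ and $d\ge2$, this gives $s\ge\frac{d^2}4\log(j!)=\Omega(d^2g\log g)$. ∎

*Proof of Theorem 1.1, part 1.* By Lemmas 3.2, 3.4 and 3.6, a $b$-bit protocol satisfies $4bdg=\Omega(d^2g\log g)$. Thus $b=\Omega(d\log g)=\Omega(k\log(n/k))$. ∎

For the streaming bound in Section 1.1.1, Alice inserts the edges of $G_x$ and sends the memory state. Bob inserts the remaining edges, which depend only on $Q$. By Lemma 3.6, the state has $\Omega(d^2g\log g)=\Omega(nk\log(n/k))$ bits.

### 3.4 Vertex Connectivity

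*Proof of Theorem 1.1, part 2.* Let $U=\{u_1,\dots,u_{n-3k}\}\cup\{w_1,\dots,w_k\}$. The secret is a matrix $x\in\{0,1\}^{(n-3k)\times k}$, and $u_iw_j$ is an edge if $x_{ij}=1$. The set $W$ consists of two cliques $A$ and $H$ of size $k$, with no edges between them.

On query $(i,j)$, add the following edges:

- Join $u_i$ to all of $A$, and every other $u_{i'}$ to all of $H$.
- Join $w_j$ to all of $H$, and every other $w_{j'}$ to all of $A\cup H$.

This is a two-view family. If $x_{ij}=0$, the $k-1$ vertices $w_{j'}$ with $j'\ne j$ separate $A\cup\{u_i\}$ from $H$.

Suppose $x_{ij}=1$, and delete fewer than $k$ vertices. Both cliques retain a vertex, and each surviving vertex of $U$ is adjacent to one of them. The $k$ disjoint sets $\{u_i,w_j\}$ and $\{w_{j'}\}$, for $j'\ne j$, each link every vertex of $A$ to every vertex of $H$. At least one of these sets survives intact, so the remaining graph is connected.

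Thus $G_{x,(i,j)}$ is $k$-vertex-connected exactly when $x_{ij}=1$. Lemma 3.2 and Theorem A.1 give $2b(n-2k)=\Omega(k(n-3k))$. As $k\le n/4$, we get $b=\Omega(k)$. ∎

## 4 Sketching Edge Connectivity

In this section, we develop the tools for both protocols and prove Theorem 1.2. Throughout, $Z$ and $L$ are disjoint vertex sets with $|Z|<k$. We write $R=V\setminus(Z\cup L)$, and we let $\partial(Z,L)\subseteq L\times R$ be the set of edges between $L$ and $R$.

### 4.1 Outer-Product Fingerprints

For vectors $a,b$ over $\mathbb F_2$, let $a\wedge b=ab^{T}+ba^{T}$. This operation is bilinear and symmetric. If $a_1,\dots,a_j$ are linearly independent, then so are the matrices $a_i\wedge a_{i'}$ for $i<i'$.

A *fingerprint sketch with parameter $m$* uses independent uniform public vectors $h_v\in\mathbb F_2^{k+m}$ for $v\in V$. Vertex $u$ sends
$$y_u=\sum_{v\in N(u)}h_v.$$

Given $Z$, the referee chooses a linear surjection $P:\mathbb F_2^{k+m}\to\mathbb F_2^m$ with $Ph_z=0$ for all $z\in Z$. The choice depends only on $(h_z)_{z\in Z}$. Hence the vectors $\bar h_v=Ph_v$ for $v\notin Z$ are independent and uniform. For $D\subseteq L\times R$, define
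$$\phi(D)=\sum_{(u,v)\in D}\bar h_u\wedge\bar h_v.$$
The referee can compute the fingerprint of the unknown set $\partial(Z,L)$, because
$$\sum_{u\in L}\bar h_u\wedge Py_u=\phi(\partial(Z,L)).\tag{1}$$
Indeed, each edge inside $L$ contributes twice and cancels, and each edge to $Z$ contributes zero.

The *rank* of $D$ is the rank over $\mathbb F_2$ of its $L\times R$ incidence matrix.

**Lemma 4.1.** Fix $Z$, $L$ and a set $D\subseteq L\times R$ of rank at least $r\ge1$. If $m\ge2r+8$, then $\Pr[\phi(D)=0]\le2^{-rm/4}$.

*Proof.* Write $\phi(D)=\sum_{u\in L}\bar h_u\wedge a_u$, where $a_u=\sum_{v:(u,v)\in D}\bar h_v$. Choose $r$ linearly independent rows of $D$. The corresponding vectors $a_u$ are independent and uniform.

Let $j=\lceil r/2\rceil$. If these vectors span fewer than $j$ dimensions, then at least $r/2$ of them lie in the span of their predecessors. This has probability at most $2^r\cdot2^{-(m-r)r/2}$.

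Otherwise, choose $u_1,\dots,u_j$ with $a_{u_1},\dots,a_{u_j}$ linearly independent, and condition on all projected vectors except $\bar h_{u_1},\dots,\bar h_{u_j}$. The choice depends only on vectors indexed by $R$, so these $j$ vectors remain uniform.

Let $C$ be a complement of the span of the $a_{u_i}$. The linear map $(b_1,\dots,b_j)\mapsto\sum_ib_i\wedge a_{u_i}$ is injective on $C^j$. To recover $b_i$, multiply the sum by a vector that has inner product 1 with $a_{u_i}$ and inner product 0 with $C$ and the other $a_{u_{i'}}$. The map therefore has rank at least $j(m-j)\ge r(m-r)/2$. It takes any fixed value with probability at most $2^{-r(m-r)/2}$.

The total probability is at most $2^{r+1-r(m-r)/2}\le2^{-rm/4}$. ∎

**Lemma 4.2 (Recovery).** Let $1\le t\le k$ and $\tau\ge1$. There is a sketch with $O(k+t\log(en/t)+\tau)$ bits per vertex and a procedure $\mathrm{Recover}_t$ with the following guarantee. For each fixed $(Z,L)$, with probability at least $1-2^{-\tau}$, the call $\mathrm{Recover}_t(Z,L)$ returns $\partial(Z,L)$ if this set has fewer than $t$ edges, and returns "large" otherwise.

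*Proof.* Use two independent fingerprint sketches with $m=\lceil4t\log(en/t)+4\tau\rceil+10$. Let $B=\partial(Z,L)$. Using (1), the referee finds the first set $F\subseteq L\times R$ with $|F|<t$ whose first fingerprint equals that of $B$. It returns $F$ if the second fingerprints also agree. In all other cases, it returns "large".

If $|B|\ge t$, then any set $F$ found differs from $B$, and it is independent of the second sketch. By Lemma 4.1 applied to $F\triangle B$, it is returned with probability at most $2^{-m/4}\le2^{-\tau}$.

Suppose $|B|<t$. There are at most $(en/t)^{4t}$ sets of at most $4t$ vertices. Hence, except with probability $(en/t)^{4t}2^{-m}\le2^{-\tau}$, every collection of at most $4t$ vectors $\bar h_v$, $v\notin Z$, of the first sketch is linearly independent. The set $F\triangle B$ touches fewer than $4t$ vertices, so $\phi(F\triangle B)=0$ then forces $F=B$. ∎

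### 4.2 Finding Components after Deleting Vertices

**Lemma 4.3 (Component Search).** Let $1\le t\le k$. There is a sketch with
$$O\big(k+t\log(en/t)+(k/t)\log^3n\big)$$
bits per vertex from which the referee computes a partition $\mathcal P_Z$ of $V\setminus Z$ for every $Z$ with $|Z|<k$. For each fixed $Z$, with probability $1-O(1/n)$, the parts of $\mathcal P_Z$ are the components of $G-Z$.

*Proof.* The vertices send the sketch of Lemma 4.2 with $\tau=4\log n$. They also send data for $T=\lceil160(k/t)\ln n\rceil$ phases. Each phase uses fresh public randomness to choose:

- a uniform color in $[4k]$ for each vertex;
- a uniform label of $\lceil6\log n\rceil$ bits for each pair of vertices;
- for each level $j=1,\dots,\lceil2\log n\rceil$, a sample containing each pair independently with probability $2^{-j}$.

For each phase and level, a vertex sends the XOR of the labels of its sampled monochromatic edges. The total length is as claimed.

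Given $Z$, the referee starts with the partition of $V\setminus Z$ into singletons. In a phase, call a color *clean* if no vertex of $Z$ has it. Call an edge clean if its endpoints have the same clean color.

For each current part $L$, the referee calls $\mathrm{Recover}_t(Z,L)$. If the result is a nonempty set, it selects an edge from that set. If the result is "large", then at each level it XORs the messages of the vertices of $L$ with clean colors. This yields the XOR of the labels of the sampled clean edges of $\partial(Z,L)$. If, at some level, this value is the label of a pair in $L\times R$, the referee selects the first such pair. At the end of the phase, it merges parts along all selected pairs.

Fix $Z$, and consider an ideal execution. In it, all recovery calls are correct, and a level returns an edge exactly when that edge is the only sampled clean edge of $\partial(Z,L)$. The ideal execution is independent of the fingerprints and labels. It processes at most $nT=O(n^2\log n)$ parts. By a union bound, with probability $1-O(1/n)$, none of its recovery calls fails, and none of its XORs equals the label of a pair unless the underlying set consists of exactly that pair. In this case, the actual execution coincides with the ideal one.

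It remains to analyze the ideal execution. A part with $0<|\partial(Z,L)|<t$ always selects an edge. If $|\partial(Z,L)|\ge t$, fix $t$ of these edges and condition on the colors of $Z$. Each fixed edge is clean with probability at least $3/(16k)$. Two distinct edges are both clean with probability at most $1/(16k^2)$. By inclusion–exclusion, some edge is clean with probability at least
$$\frac{3t}{16k}-\frac{t^2}{32k^2}\ge\frac{5t}{32k}.$$
If $\partial(Z,L)$ has $q\ge1$ clean edges, some level has sampling rate $p$ with $1/4<qp\le1/2$. That level samples exactly one of them with probability at least $qp(1-qp)\ge3/16$.

Thus each part that is not yet a component selects an edge with probability at least $t/(40k)$. The number of such parts drops by at least half the number that select an edge. After $T$ phases, its expectation is at most $n(1-t/(80k))^T\le1/n$. ∎

### 4.3 The Protocol

> **Algorithm 1: $k$-edge connectivity**
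>
> 1. The vertices send independent copies of the sketches of Lemmas 4.2 and 4.3, with $t=k$ and $\tau=k\log(en/k)+2\log n$.
> 2. For every $Z$ with $|Z|<k$ and every $L\in\mathcal P_Z$ with $L\ne V$, the referee calls $\mathrm{Recover}_k(\emptyset,L)$.
> 3. The referee accepts if all calls return "large", and rejects otherwise.

*Proof of Theorem 1.2.* The message length is $O(k\log(en/k)+\log^3n)$. Step 2 makes at most $n(en/k)^k$ calls, and their arguments are independent of the recovery sketch used in that step. All calls are therefore correct with probability at least $1-1/n$. In that case, a $k$-edge-connected graph is accepted.

Suppose $G$ is not $k$-edge-connected. Choose an inclusion-minimal nonempty proper set $L$ with fewer than $k$ outgoing edges. By minimality, $G[L]$ is connected. The set $Z=N(L)$ has fewer than $k$ vertices, and $L$ is a component of $G-Z$. With probability $1-O(1/n)$, we have $L\in\mathcal P_Z$ and the referee rejects. ∎

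## 5 Sketching Vertex Connectivity

In this section, we prove Theorem 1.3. The first step is to bound the number of guesses that come close to being separators.

### 5.1 Counting Near-Minimum Separators

**Lemma 5.1.** For every integer $\nu\ge1$, a $k$-vertex-connected graph on $n$ vertices has at most $2^{O(k+\nu\log n+\log^2n)}$ separators of size at most $k+\nu$.

*Proof.* Let $c$ and $C$ be the constants of Theorem A.2. We may assume $c\le1/4$ and $C\ge32$. Let $f(j)$ be the largest number of separators of size at most $j+\nu$ in a $j$-vertex-connected graph on at most $n$ vertices. Put $j_0=\max\{\nu,\lceil C\log n\rceil\}$. For $j\le j_0$, we use the trivial bound $f(j)\le(n+1)^{j_0+\nu}$.

Let $j>j_0$. Fix a $j$-vertex-connected graph $G$ on a set $V$ of at most $n$ vertices, and let $\mathcal F$ be its family of separators of size at most $j+\nu\le2j$.

Call $S\subseteq V$ *good* if $G[S]$ has vertex connectivity at least $cj$ and every vertex has at least $cj$ neighbors in $S$. For a uniform $S$, the first condition fails with probability at most $1/4$ by Theorem A.2. The second fails with probability at most $ne^{-j/16}\le1/4$ by a Chernoff bound. So at least half of all sets are good.

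A good set $S$ meets every separator in at least $cj$ vertices. Indeed, if $|Z\cap S|<cj$, then $G[S\setminus Z]$ is connected and contains a neighbor of every vertex, so $G-Z$ is connected.

We now apply the fragment argument of [PP24]. For $S\subseteq V$ and $Z\in\mathcal F$, choose $Z'\in\mathcal F$ with $Z'\cap S\subseteq Z$ and $|Z'\cap S|$ as small as possible. Call $T=Z'\cap S$ the *fragment* of $Z$. Let $\mathcal T(S)$ be the set of fragments of all members of $\mathcal F$.

For each set $S'$ that is disjoint from some member of $\mathcal F$, fix one such member $Z_{S'}$. Given $T\in\mathcal T(S)$ as above, put $S'=S\setminus T$. This set is disjoint from $Z'$, so $Z_{S'}$ is defined. Moreover, $Z_{S'}\cap S\subseteq T\subseteq Z$, and minimality gives $Z_{S'}\cap S=T$. Hence the pair $(S,T)$ is determined by $S'$ and a subset of $Z_{S'}$. It follows that
$$\sum_{S\subseteq V}|\mathcal T(S)|\le2^{|V|}\cdot4^j.$$

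Therefore some good $S$ has $|\mathcal T(S)|\le2\cdot4^j\le8^j$. Each of its fragments has at least $cj$ vertices. Shrink each one to exactly $\lceil cj\rceil$ vertices. Every $Z\in\mathcal F$ contains one of the resulting sets $T$. The graph $G-T$ is $(j-|T|)$-vertex-connected, and $Z\setminus T$ is a separator of it of size at most $j-|T|+\nu$. Thus
$$f(j)\le8^jf(j-\lceil cj\rceil).$$
The values of $j$ in this recursion decrease geometrically, so $f(k)\le8^{k/c}(n+1)^{j_0+\nu}$. ∎

### 5.2 The Protocol

Set
$$r=\lceil\log n\rceil,\qquad K=k+r^4,\qquad\nu=8\lceil K/r\rceil.$$
Note that $\nu\log n=O(K)$ and $\nu\ge8r^3$.

Cuts with a small side need a separate test. Call vertices $u,v$ *close* if $|N[u]\triangle N[v]|\le2\nu$.

**Lemma 5.2.** There is a sketch with $O(K)$ bits per vertex from which, with probability at least $1-1/n$, the referee learns all degrees, all close pairs, and the value $|N[L]|$ for every nonempty set $L$ of pairwise close vertices.

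*Proof.* Let $p$ be the smallest prime above $n^3(2n+1)^{2\nu}$, and let $\rho\in\mathbb Z_p^V$ be uniform and public. Vertex $v$ sends its degree and $z_v=\sum_{u\in N[v]}\rho_u$. For each pair $u,v$, the referee searches for $\Delta\in\{-1,0,1\}^V$ with at most $2\nu$ nonzero entries and $\langle\Delta,\rho\rangle=z_v-z_u$.

A vector other than $\mathbf 1_{N[v]}-\mathbf 1_{N[u]}$ satisfies this equation with probability $1/p$. By a union bound, with probability at least $1-1/n$, the referee identifies exactly the close pairs and learns $N[v]\setminus N[u]$ for each of them. For any $u\in L$, it then computes
$$|N[L]|=\deg(u)+1+\Big|\bigcup_{v\in L}\big(N[v]\setminus N[u]\big)\Big|.\qquad∎$$

> **Algorithm 2: $k$-vertex connectivity**
>
> 1. Using public randomness, keep each edge independently with probability $1/2$ to obtain a subgraph $G'$.
> 2. The vertices send four independent sketches: that of Lemma 5.2, that of Lemma 4.3 with $t=\min\{k,\nu\}$, and fingerprint sketches of $G$ and $G'$ with $m=C'K$, where $C'$ is a sufficiently large integer constant.
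> 3. The referee rejects if some degree is less than $k$, or if some nonempty set $L$ of pairwise close vertices satisfies $|N[L]|<\min\{n,|L|+k\}$.
> 4. Call $(Z,L)$ a *candidate* if $|Z|<k$, $L\in\mathcal P_Z$, and both $L$ and $R=V\setminus(Z\cup L)$ have more than $\nu$ vertices. The referee rejects if, for some candidate, the fingerprint (1) is zero for both $G$ and $G'$.
> 5. Otherwise, the referee accepts.

*Proof of Theorem 1.3.* Since $k/t\le r$ and $t\log n=O(K)$, each sketch has $O(K)=O(k+\log^4n)$ bits per vertex. Assume that the sketch of Lemma 5.2 succeeds.

**Graphs that are not $k$-vertex-connected.** We may assume that all degrees are at least $k$. Fix a separator $Z$ with $|Z|<k$, let $L$ be a component of $G-Z$, and let $R$ contain the other vertices of $G-Z$.

Suppose $|L|\le\nu$. For $u\in L$, the set $N[u]$ has at least $k+1$ vertices and lies in $L\cup Z$, which has fewer than $k+\nu$ vertices. Hence the vertices of $L$ are pairwise close, and Step 3 rejects. The same argument applies if $|R|\le\nu$.

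If both sides are larger than $\nu$, then $(Z,L)$ is a candidate with probability $1-O(1/n)$ by Lemma 4.3. Both of its fingerprints are zero, so Step 4 rejects.

**Graphs that are $k$-vertex-connected.** Step 3 does not reject, because a set $L$ passing its test would yield a separator $N(L)$ of size less than $k$.

Condition on all partitions $\mathcal P_Z$. They are independent of $G'$ and of the two fingerprint sketches used in Step 4. For every candidate, $B=\partial(Z,L)$ is nonempty. We divide the candidates into two types.

*Type 1: $B$ has no matching of size $\nu$.* By König's theorem, $B$ has a vertex cover $X\subseteq L\cup R$ with $|X|<\nu$. Both $L\setminus X$ and $R\setminus X$ are nonempty, so $Z\cup X$ is a separator of size at most $k+\nu$. Each such separator has at most $2^{k+\nu}$ subsets $Z$, and each $Z$ gives at most $n$ candidates. By Lemma 5.1, there are $2^{O(K)}$ candidates of this type.

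By Lemma 4.1 with rank 1, each has fingerprint zero in $G$ with probability at most $2^{-m/4}$. For large enough $C'$, the total probability is at most $1/n$.

*Type 2: $B$ has a matching of size $\nu$.* The matched rows and columns form a $\nu\times\nu$ submatrix $M$ of the incidence matrix of $B$, with ones on the diagonal. Let $M'$ be the corresponding submatrix for $G'$. We claim that, except with probability $n^{-16K}$, at least one of $M$ and $M'$ has rank at least $r$.

Suppose $M$ has rank less than $r$. Form a graph on $[\nu]$ by joining distinct $i,j$ when $M_{ij}=1$ or $M_{ji}=1$. An independent set in this graph gives an identity submatrix of $M$, so it has fewer than $r$ vertices. By Theorem A.3, the average degree exceeds $\nu/r-1$. Counting the diagonal, $M$ has at least $\nu^2/(2r)$ ones.

Consequently, $M'$ is uniform over at least $2^{\nu^2/(2r)}$ matrices. At most $2^{2\nu r}$ matrices have rank less than $r$, since each is a product of a $\nu\times r$ matrix and an $r\times\nu$ matrix. The claim follows from
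$$\frac{\nu^2}{2r}-2\nu r\ge\nu(4r^2-2r)\ge2\nu r^2\ge16Kr.$$

By the claim and Lemma 4.1, both fingerprints vanish with probability at most $n^{-16K}+2^{-rm/4}$. This is at most $2n^{-k-2}$ for large enough $C'$. There are at most $n^{k+1}$ candidates, so Type 2 contributes at most $2/n$.

Altogether, a $k$-vertex-connected graph is rejected with probability $O(1/n)$. ∎

## A Additional Tools

**Theorem A.1 (Index [KNR99]).** Suppose Alice holds $x\in\{0,1\}^N$ and Bob holds $i\in[N]$. Every one-way public-coin protocol in which Bob outputs $x_i$ with error at most $1/3$ sends $\Omega(N)$ bits.

**Theorem A.2 (Vertex Sampling [CGG+17], at rate $1/2$).** There are constants $c,C>0$ such that the following holds for sufficiently large $n$. Let $G$ be a $j$-vertex-connected graph on at most $n$ vertices, where $j\ge C\log n$. If $S$ contains each vertex independently with probability $1/2$, then $G[S]$ has vertex connectivity at least $cj$ with probability at least $3/4$.

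**Theorem A.3 (Turán).** A graph with $\nu$ vertices and average degree $\bar d$ has an independent set of size at least $\nu/(\bar d+1)$.
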